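\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\fg{\mathfrak{g}}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\del{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\SL{\mathrm{SL}}
\newcommand\dom{\mathrm{dom}}
\newcommand\Span{\mathrm{span}}
\renewcommand\Re{\mathop{\mathrm{Re}}}
\newenvironment{proof}{\noindent{\sl Proof. }}{\hspace*{\fill}$\Box$\par\vspace{2ex}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{re}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\begin{document}

\title{Pure point spectrum of sub-Dirac operators\\ by a first-order identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kath and Ungermann showed that symmetric sub-Dirac operators on compact quotients of
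nilpotent groups $\RR^n\rtimes_A\RR$ have pure point spectrum. We give a short proof of
this theorem. It rests on Fourier series and on a first-order identity that is integrated
over an interval of length three. The argument applies to every left-invariant
bracket-generating sub-Riemannian structure. It also shows that the eigenbasis can be
chosen smooth, and it carries over to the case where $A$ has a generator with real
eigenvalues.
\end{abstract}

\vspace{0.75cm}

\centerline{\textbf{MSC:} 53C17 (35P10, 34L40)}

\section{Introduction}

On a closed manifold with a bracket-generating sub-Riemannian structure, the
sub-Laplacian has compact resolvent, as a consequence of H\"ormander's estimates \cite{H}.
Its first-order companion, the sub-Dirac operator $D$, behaves differently. Hasselmann
\cite{Ha} proved that such operators on Carnot manifolds are not hypoelliptic. The examples
of Kath and Ungermann \cite{KU} have eigenvalues of infinite multiplicity, and in some of
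them the eigenvalues accumulate at a finite point. So the existence of a basis of
eigenspinors is not automatic.

The main theorem of \cite{KU}, Theorem~3.14 in the arXiv version, provides such a basis
on $M=\Gamma\backslash G$, where $G=\RR^n\rtimes_A\RR$ is nilpotent and
$\Gamma=\ZZ^n\rtimes_A\ZZ$. Its proof, the only one known to us, extends the analysis of
Heisenberg manifolds by Ammann and B\"ar \cite{AB}. The regular representation is decomposed
into characters and representations on $L^2(\RR)$, which are treated separately. Schwartz
functions on $\RR$ are lifted to smooth functions on $G$. A model operator
$P=a\del_t+i\Omega(t)$ is shown to be essentially self-adjoint by elliptic regularity. Its
resolvent is shown to be compact by expanding $\|P\ph\|^2$ and dominating $\Omega'$ by
$\Omega$. Finally the connection term is restored by the theorems of Kato--Rellich and Weyl.

The purpose of this note is to prove the theorem without these steps. We retain from
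\cite{AB,KU} the Fourier expansion along the torus fibres of $M$ and the grouping of the
frequencies into orbits of $A(1)^\top$. But we stay on a fundamental domain and do not
square any operator. Instead we pair the equation $D^*\ph=f$, one frequency at a time, with
$i\ph$ and with $is_j\ph$, where $s_j$ is a constant Clifford matrix. The first pairing gives
self-adjointness. The second one shows that $\ph$ has little mass at those frequencies where
the symbol of the vector field $s_j$ is large. No derivative of this symbol appears, the
connection term only affects a constant, and finite and infinite orbits are handled together.
Beyond Fourier series and generalities on adjoints and distributions, the proof uses only the
compactness of $H^1([0,1])\subset L^2([0,1])$ and the spectral theorem for compact normal
operators. No result of \cite{KU} is assumed.

The ingredients have a history. Discreteness of the spectrum of Dirac operators with a
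diverging mass term is well known, see Yamada \cite{Y}. Pairing a Dirac equation with the
constant mass matrix is a standard device, used for instance for boundary problems in
\cite{BKMP}. In one variable it amounts to a quadratic Lyapunov function as in \cite{Co}.
Essential self-adjointness also follows from general results on first-order operators
\cite{Ch}. Our contribution is to apply this device locally and frequency by frequency, which
makes the model operators unnecessary.

Section~\ref{S2} fixes the setting and Section~\ref{S3} contains the proof. In
Section~\ref{S4} we extend the result to a class of solvmanifolds and give an example where
it fails for lack of the bracket condition. The explicit spectra computed in \cite{KU} are not
rederived here.

\section{Sub-Dirac operators on $\Gamma\backslash(\RR^n\rtimes_A\RR)$}\label{S2}

\subsection{The sub-Riemannian structure}

Let $n\ge1$ and $A(t)=\exp(tB)$, where $B$ is a real $n\times n$ matrix and
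$A(1)\in\SL(n,\ZZ)$. The group $G=\RR^n\rtimes_A\RR$ has the product
$(x,s)(y,t)=(x+A(s)y,s+t)$, and it is nilpotent exactly when $B$ is. Lebesgue measure is
bi-invariant, and $[0,1)^{n+1}$ is a fundamental domain for the lattice
$\Gamma=\ZZ^n\rtimes_A\ZZ$. We put $M=\Gamma\backslash G$. The Lie algebra is
$\fg=\RR^n\oplus\RR b$ with $[b,v]=Bv$. The left-invariant vector fields of $v\in\RR^n$ and
$b$ are $\del_{A(t)v}$, the derivative in $x$ in the direction $A(t)v$, and $\del_t$.

Let $(\cH,g)$ be an oriented left-invariant bracket-generating sub-Riemannian structure of
rank $d$. Then $d\ge 2$ and $\cH_e\not\subset\RR^n$, so $\cH_e$ has a positively oriented
orthonormal basis
\[s_1=v_1,\ \ldots,\ s_{d-1}=v_{d-1},\quad s_d=v_d+\kappa b,\qquad v_j\in\RR^n,\ \kappa>0.\]
The setting of \cite{KU} is the case $v_d=0$. The subalgebra generated by $\cH_e$ is spanned
by $s_d$ and the vectors $B^kv_j$ with $j<d$. Hence the bracket condition reads
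\begin{equation}\label{Ebg}
\Span\{B^kv_j: k\ge0,\ j<d\}=\RR^n.
\end{equation}

\subsection{The operator and its symmetry}

The vectors $s_j$ act on the spinor module $(\Delta,\la\cdot,\cdot\ra)$ by skew-hermitian
matrices, again denoted by $s_j$, with $s_js_k+s_ks_j=-2\delta_{jk}$. In particular, these
matrices are unitary, $is_j$ and $is_js_k$ for $j\ne k$ are hermitian, and
\begin{equation}\label{Ecl}
\Re\la s_ku,s_ju\ra=\delta_{jk}|u|^2,\qquad u\in\Delta.
\end{equation}
A spin structure is given by a homomorphism $\eps:\Gamma\to\ZZ_2$. Its spinor fields are the
maps $\ph:G\to\Delta$ with $\ph(\gamma y)=e^{i\pi\eps(\gamma)}\ph(y)$ for $\gamma\in\Gamma$.
Those that are square integrable over $M$ form a Hilbert space $L^2(\eps)$ with inner product
$(\cdot,\cdot)$ and norm $\|\cdot\|$.

Let $\nabla$ be a left-invariant metric connection on $\cH$ and
$c_{jkl}=g(\nabla_{s_j}s_k,s_l)=-c_{jlk}$. The sub-Dirac operator
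$D=\sum_j s_j\nabla^S_{s_j}$, defined on smooth spinor fields, is
\begin{equation}\label{ED}
D=\kappa s_d\,\del_t+\sum_{j=1}^d s_j\,\del_{A(t)v_j}+W,\qquad
W=\frac14\sum_{j,k,l}c_{jkl}\,s_js_ks_l .
\end{equation}
As in \cite{KU}, we require that $\nabla$ computes the divergence of horizontal vector fields.
Since left-invariant vector fields are divergence free, this means
\begin{equation}\label{Ediv}
\sum_j c_{jkj}=0,\qquad k=1,\dots,d.
\end{equation}
The terms of $W$ with three distinct indices are hermitian, and the other terms add up to
$\frac12\sum_{j,k}c_{jkj}s_k$. So (\ref{Ediv}) says that the constant matrix $W$ is hermitian,
and integration by parts shows that $D$ is then symmetric. We need to know nothing else
about~$W$.

\section{The spectrum of the sub-Dirac operator}\label{S3}

\subsection{Fourier series along the fibres}

We write $\xi\cdot x$ for the standard inner product on $\RR^n$ and put $\tau=A(1)^\top$. The set
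\[\Sigma=\{\xi\in\RR^n: e^{i\xi\cdot k}=e^{i\pi\eps(k,0)}\text{ for all }k\in\ZZ^n\}\]
is a coset of $2\pi\ZZ^n$. We have $\tau\Sigma=\Sigma$, because $(A(1)k,0)$ and $(k,0)$ are
conjugate in $\Gamma$. For $\ph\in L^2(\eps)$ and $\xi\in\Sigma$ define
\[\ph_\xi(t)=\int_{[0,1]^n}\ph(x,t)\,e^{-i\xi\cdot x}\,dx,\qquad t\in\RR .\]
The functions $e^{i\xi\cdot x}$, $\xi\in\Sigma$, form an orthonormal basis of $L^2([0,1]^n)$.
Hence $\ph\mapsto(\ph_\xi|_{[0,1]})_\xi$ identifies $L^2(\eps)$ with
$\bigoplus_{\xi\in\Sigma}L^2([0,1],\Delta)$. For $F\subset\Sigma$, let $\Pi_F$ be the orthogonal
projection onto the summands with $\xi\in F$.

The integrand defining $\ph_\xi$ is $\ZZ^n$-periodic, and
$\ph(A(1)y,t+1)=\pm\ph(y,t)$ with the fixed sign $e^{i\pi\eps(0,1)}$. The substitution
$x=A(1)y$ on the torus therefore gives
\begin{equation}\label{Eshift}
\ph_\xi(t+1)=\pm\,\ph_{\tau\xi}(t).
\end{equation}
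Consequently, for all $\ph,\psi\in L^2(\eps)$ and every $r\in\RR$,
\begin{equation}\label{Epar}
(\psi,\ph)=\sum_{\xi\in\Sigma}\int_r^{r+1}\la\psi_\xi,\ph_\xi\ra\,dt .
\end{equation}
On the $\xi$-th coefficient, $\del_{A(t)v_j}$ acts as multiplication by $ip_j(\xi,t)$, where
\[p_j(\xi,t)=\xi\cdot A(t)v_j .\]

\begin{lm}\label{Lode}
Let $\ph,f\in L^2(\eps)$. Then $\ph\in\dom(D^*)$ and $D^*\ph=f$ if and only if, for every
$\xi\in\Sigma$, the function $u=\ph_\xi$ is locally absolutely continuous on $\RR$ and solves
\begin{equation}\label{Eode}
\kappa s_d\,u'+\sum_{k=1}^d p_k(\xi,t)\,is_k\,u+Wu=f_\xi .
\end{equation}
For every $\tau$-orbit $\theta\subset\Sigma$, the projection $\Pi_\theta$ commutes with $D^*$.
\end{lm}
\begin{proof}
Since $D$ is symmetric, $D^*\ph=f$ means that $D\ph=f$ holds in the sense of distributions on
$M$ or, equivalently, on its covering $G$. This is the case if and only if both sides have the
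same Fourier coefficients in $x$. The coefficients of (\ref{ED}) do not depend on $x$, so we get
(\ref{Eode}) in the sense of distributions. As $s_d$ is invertible, (\ref{Eode}) implies
$u'\in L^2_{\rm loc}$.

By (\ref{Eshift}), the $\xi$-th coefficient of $\Pi_\theta\ph$, on the whole real line, is
$\ph_\xi$ for $\xi\in\theta$ and zero otherwise. Thus the equations (\ref{Eode}) for $\ph,f$
imply those for $\Pi_\theta\ph,\Pi_\theta f$.
\end{proof}

\subsection{Two pairings}

In both proofs below we use that $\frac{d}{dt}\la\sigma u,u\ra=2\Re\la\sigma u',u\ra$ for a
constant hermitian matrix~$\sigma$.

\begin{lm}\label{Lsa}
The closure $\bar D$ equals $D^*$ and hence is self-adjoint.
\end{lm}
\begin{proof}
Let $D^*\ph=f$. Multiply (\ref{Eode}) by $i$, pair with $\ph_\xi$ and take real parts. The terms
of order zero drop out because $is_k$ and $W$ are hermitian. What remains is
\[\Re\la if_\xi,\ph_\xi\ra=\frac\kappa2\,\frac d{dt}\la is_d\ph_\xi,\ph_\xi\ra .\]
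Choose $r$ with $\sum_\xi|\ph_\xi(r)|^2<\infty$, which holds for almost all $r$. Integrate over
$[r,r+1]$ and sum over $\xi$. By (\ref{Eshift}), the boundary terms at $r+1$ are a permutation
of those at $r$, and their sum converges absolutely. So they cancel, and (\ref{Epar}) gives
$\Re(if,\ph)=0$. Thus $(D^*\ph,\ph)$ is always real, that is, $D^*$ is symmetric. It follows
that $D^*\subset D^{**}=\bar D\subset D^*$.
\end{proof}

The second pairing controls the weight
\[m(\xi)=\max_{j<d}\ \min_{-1\le t\le2}|p_j(\xi,t)| .\]

\begin{lm}\label{Lest}
Put $C=1+\|W\|+\kappa$. If $D^*\ph=f$, then for all $\xi\in\Sigma$
\begin{equation}\label{Eest}
m(\xi)\int_0^1|\ph_\xi|^2\,dt\ \le\ C\int_{-1}^2\big(|\ph_\xi|^2+|f_\xi|^2\big)\,dt .
\end{equation}
\end{lm}
\begin{proof}
Fix $j<d$ and write $u=\ph_\xi$. Pair (\ref{Eode}) with $is_ju$ and take real parts. By
(\ref{Ecl}), the sum over $k$ contributes $p_j(\xi,t)|u|^2$. Since $is_j$ and $is_js_d$ are
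hermitian, we obtain
\begin{equation}\label{Ekey}
p_j(\xi,t)\,|u|^2=\Re\la f_\xi-Wu,\,is_ju\ra-\frac\kappa2\,\frac d{dt}\la is_js_du,u\ra .
\end{equation}
Let $\chi$ be the continuous function that is $1$ on $[0,1]$, zero outside $[-1,2]$ and affine
in between. Multiply (\ref{Ekey}) by $\chi$ and integrate the last term by parts. This gives
\[\Big|\int_{-1}^2\chi\,p_j(\xi,t)\,|u|^2\,dt\Big|
\le\int_{-1}^2\Big(|f_\xi|\,|u|+\big(\|W\|+\tfrac\kappa2\big)|u|^2\Big)\,dt .\]
If $m(\xi)>0$, take an index $j$ at which the maximum is attained. Then $p_j(\xi,\cdot)$ has
constant sign and modulus at least $m(\xi)$ on $[-1,2]$, and (\ref{Eest}) follows. If
$m(\xi)=0$, there is nothing to show.
\end{proof}

\subsection{Pure point spectrum}

So far neither nilpotency nor (\ref{Ebg}) has been used. Both enter only through the next lemma.

\begin{lm}\label{Lgrow}
Let $B$ be nilpotent and let $\theta\subset\Sigma$ be a $\tau$-orbit. Then
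$\{\xi\in\theta:m(\xi)\le R\}$ is finite for every $R>0$.
\end{lm}
\begin{proof}
Fix $\xi\in\theta$. The functions $p_j(\xi,\cdot)$ are polynomials. If they are constant for all
$j<d$, then differentiation at $t=0$ gives $\xi\cdot B^{k+1}v_j=0$ for all $k\ge0$ and $j<d$.
By (\ref{Ebg}) this means $B^\top\xi=0$, so $\theta=\{\xi\}$. Otherwise one of them is not
constant, and $p_j(\tau^l\xi,t)=p_j(\xi,t+l)$ shows that $m(\tau^l\xi)\to\infty$ as
$|l|\to\infty$.
\end{proof}

\begin{theo}\label{Tmain}
Let $G=\RR^n\rtimes_A\RR$ be nilpotent, let $(\cH,g)$ be left-invariant and
bracket-generating, and let $\nabla$ be a left-invariant metric connection satisfying
{\rm(\ref{Ediv})}. Then, for every spin structure $\eps$, the closure of the sub-Dirac operator
on $\Gamma\backslash G$ is self-adjoint and has pure point spectrum. More precisely, $L^2(\eps)$
is the orthogonal sum of the reducing subspaces $U_\theta=\Pi_\theta L^2(\eps)$, where $\theta$
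runs through the $\tau$-orbits in $\Sigma$, and $\bar D$ has compact resolvent on each of them.
\end{theo}
\begin{proof}
The orbits partition $\Sigma$, so $L^2(\eps)=\bigoplus_\theta U_\theta$. By Lemmas~\ref{Lode}
and~\ref{Lsa}, each $U_\theta$ reduces the self-adjoint operator $\bar D$. Hence
$K=(\bar D-i)^{-1}|_{U_\theta}$ is a bounded, normal and injective operator on $U_\theta$.
For $\psi\in U_\theta$ and $\ph=K\psi$ we have $\|\ph\|^2+\|\bar D\ph\|^2=\|\psi\|^2$. Summing
(\ref{Eest}) over $\xi$ and using (\ref{Epar}) for $r=-1,0,1$, we get
\[\sum_{\xi\in\theta}m(\xi)\int_0^1|\ph_\xi|^2\,dt\le3C\,\|\psi\|^2 .\]
Therefore the set $F=\{\xi\in\theta:m(\xi)\le R\}$, which is finite by Lemma~\ref{Lgrow}, satisfies
\[\|K-\Pi_FK\|^2\le 3C/R .\]
For each of the finitely many $\xi\in F$, Equation~(\ref{Eode}) bounds the norm of $\ph_\xi$ in
$H^1([0,1],\Delta)$ by a multiple of $\|\psi\|$. So $\Pi_FK$ is compact. Letting $R\to\infty$, we
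see that $K$ is compact. Thus $U_\theta$ has an orthonormal basis of eigenvectors of $K$. Their
eigenvalues are non-zero, so they are eigenvectors of $\bar D$. The union of these bases is an
orthonormal basis of $L^2(\eps)$.
\end{proof}

\begin{re}\label{Rsmooth}
{\rm Although the theorem does not require it, (\ref{Eest}) also shows that the basis just
constructed is smooth and so consists of eigenspinors of $D$ itself. Let $\ph\in U_\theta$ and
$\bar D\ph=\lambda\ph$. Every coefficient of $\ph$ is smooth by (\ref{Eode}), which settles the
case of finite $\theta$. If $\theta$ is infinite, fix $\xi\in\theta$ and put
$a_l=\int_l^{l+1}|\ph_\xi|^2dt\le\|\ph\|^2$. By (\ref{Eshift}) and (\ref{Eest}),
\[m(\tau^l\xi)\,a_l\le C(1+\lambda^2)(a_{l-1}+a_l+a_{l+1}).\]
Since $m(\tau^l\xi)\to\infty$, the numbers $\alpha_L=\sup_{|l|\ge L}a_l$ satisfy
$\alpha_L\le o(1)\,\alpha_{L-1}$ as $L\to\infty$. Hence $a_l$ decays faster than any exponential,
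while $|\tau^l\xi|$ grows at most exponentially. On a compact interval, (\ref{Eode}) yields
$|\ph_\eta^{(k)}|\le C_k(1+|\eta|)^k|\ph_\eta|$ for all $\eta\in\theta$. Thus all termwise
derivatives of $\ph=\sum_{\eta\in\theta}\ph_\eta(t)e^{i\eta\cdot x}$ converge in
$L^2_{\rm loc}(G)$, and $\ph$ is smooth by Sobolev's lemma.}
\end{re}

\section{Examples outside the hypotheses of the theorem}\label{S4}

\subsection{Generators with real eigenvalues}

\begin{pr}\label{Psol}
Theorem~\ref{Tmain} and Remark~\ref{Rsmooth} remain true if, instead of nilpotency, we assume
that all eigenvalues of $B$ are real.
\end{pr}
\begin{proof}
Only Lemma~\ref{Lgrow} has to be checked, and we may assume that the orbit of $\xi$ is infinite.
Then the $\tau^l\xi$ are distinct points of a coset of $2\pi\ZZ^n$, so $|\tau^l\xi|\to\infty$ as
$|l|\to\infty$. Each $p_j(\xi,\cdot)$ is a finite sum of real multiples of functions
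$t^ke^{\mu t}$ with $\mu\in\RR$. Its dominant term shows that either $|p_j(\xi,t)|\to\infty$ as
$t\to+\infty$, or each derivative
\[\del_t^kp_j(\xi,t)=A(t)^\top\xi\cdot B^kv_j,\qquad k\ge0,\]
is bounded on $[0,\infty)$. If the second alternative held for all $j<d$, then
$A(t)^\top\xi$ would be bounded on $[0,\infty)$ by (\ref{Ebg}), a contradiction. Hence
$m(\tau^l\xi)\to\infty$ as $l\to+\infty$. The same argument works for $l\to-\infty$.
\end{proof}

\begin{ex}
{\rm Let $B$ be the symmetric logarithm of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so that $M$ is a Sol-manifold. As
$e_1$ is not an eigenvector of $B$, the frame $s_1=e_1$, $s_2=b$ satisfies (\ref{Ebg}). The
connection that makes this frame parallel satisfies (\ref{Ediv}). By Proposition~\ref{Psol},
its sub-Dirac operator has an orthonormal basis of smooth eigenspinors for every spin structure.
For the Fourier analysis of Riemannian operators on such manifolds, see \cite{BDV,L}.}
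\end{ex}

\subsection{An integrable distribution on a Heisenberg manifold}

The bracket condition cannot simply be omitted. Let $n=2$, $Be_1=0$ and $Be_2=e_1$. Take the
commuting frame $s_1=e_1$, $s_2=b$, together with $W=0$ and $\eps=0$. The orbit $\theta$ of
$\xi=(2\pi,0)$ consists of the points $(2\pi,2\pi l)$, $l\in\ZZ$. By (\ref{Eshift}), we have
$\|\ph\|^2=\int_\RR|\ph_\xi|^2dt$ for $\ph\in U_\theta$. But $p_1(\xi,t)=2\pi$ and
$p_2(\xi,t)=0$. So if $\ph\in U_\theta$ and $\bar D\ph=\lambda\ph$, then $\ph_\xi$ is a square
integrable solution on $\RR$ of a homogeneous linear system with constant coefficients, and
therefore vanishes. Thus the non-zero reducing subspace $U_\theta$ contains no eigenvector, and
the spectrum of $\bar D$ is not pure point.

\end{document}
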